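\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{maincorollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Exponential rank bounds for actions of $\Alt(n)$]{Exponential rank bounds for actions of $\Alt(n)$ on groups of finite Morley rank without involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

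\begin{abstract}
Alt\i{}nel and Wiscons proved that a connected nonsolvable group $G$ of finite Morley rank without involutions has rank at least $n$ if $\Alt(n)$ acts on it definably and faithfully. We show that when $G$ is simple its rank is exponential in $n$, exceeding $1.4^n$ for large $n$. For general $G$ and $n\ge 8$ we determine the optimal bound in terms of the least rank of a connected nonsolvable group without involutions; it is at least $n+2$. The main tool is a normalizer condition for actions of the elementary abelian group of order $8$. We end with an application to generically sharply transitive groups.
\end{abstract}

\maketitle

\section{Introduction}

Groups of finite Morley rank carry a notion of dimension that behaves much like that of algebraic geometry, and the Algebraicity Conjecture of Cherlin and Zilber predicts that the infinite simple ones are algebraic. For groups without involutions the conjecture is an analogue of the Feit--Thompson theorem: every connected such group should be solvable. This remains open, and even the fact that a counterexample has rank at least $4$ had to wait for Fr\'econ \cite{Fre18}.

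These potential counterexamples stand in the way of results on permutation groups. The study of generic transitivity, begun in this setting by Borovik and Cherlin \cite{BC08}, produces faithful actions of symmetric groups on point stabilizers, and one wants to conclude that the stabilizers have large rank. Corredor, Deloro, and Wiscons \cite{CDW23} found the least rank of an abelian group on which $\Sym(n)$ or $\Alt(n)$ acts faithfully. For a connected nonsolvable group $G$ they proposed the bound $\rk G\ge n$, adding that it is probably far from optimal. Alt\i{}nel and Wiscons \cite{AW24} proved this bound for all $n\ge 4$ when $G$ has no involutions. Their theorem is applied in \cite{BB24}, and they went on to treat actions on $L$-groups in \cite{AW25}.

We replace the linear bound by an exponential one when $G$ is simple, and we find the optimal bound in general. Let $\rho$ be the least rank of a connected nonsolvable group of finite Morley rank without involutions, assuming that there is such a group. Thus $\rho\ge 4$.

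\begin{maintheorem}
Let $n\ge 8$, and let $G$ be a connected nonsolvable group of finite Morley rank without involutions on which $\Alt(n)$ acts definably and faithfully by automorphisms.
\begin{enumerate}
\item If $G$ is simple, then
\[
\rk G\ \ge\ f(n):=3^{\lfloor n/6\rfloor}\binom{\lfloor n/4\rfloor}{\lfloor n/6\rfloor}.
\]
\item In all cases $\rk G\ge \rho+n-2\ge n+2$, and $\rk G\ge\rho+n-1$ if $n$ is a power of $2$. For each $n\ge 8$, the applicable bound in terms of $\rho$ is attained by some $G$.
\end{enumerate}
\end{maintheorem}

For example, $f(12)=27$, $f(24)=1215$, and $f(48)=3247695$. By Stirling's formula, $f(n)$ has order of magnitude $c^n/\sqrt n$, where $c=(243/4)^{1/12}=1.408\ldots$. The proof of (2) also explains how the rank can be small. If $\rk G<f(n)$ and $R$ is the solvable radical of $G$, then $\Alt(n)$ either centralizes $G/R$ or moves at least $n$ simple factors of its socle.

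We do not claim that (1) is optimal. The Algebraicity Conjecture says that there is no such simple group at all, and we cannot prove this even for large $n$. Our bound comes from counting the characters that occur in $G$ for an elementary abelian $2$-subgroup of $\Alt(n)$. These subgroups have order at most $2^{n/2}$, so such a count cannot give a base larger than $\sqrt2=1.414\ldots$. We expect every nontrivial character to occur, but we prove this only for acting groups of order at most $8$ (see Corollary~\ref{cor.eight}). We say nothing about groups with involutions.

The proof in \cite{AW24} is an induction through centralizers, and ours takes a different route. If few characters occur, then some nontrivial element of $G$ has a very large centralizer. We improve this element repeatedly until it is central. Each improvement comes from a normalizer condition, Proposition~\ref{prop.normalizer}, which is where stability enters. A consequence for permutation groups is recorded in Section~\ref{S.perm}.

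\section{The Theorem}

We begin with the calculus of commuting involutive automorphisms. We then prove the normalizer condition, and finally apply it to $\Alt(n)$. Our general references are \cite{BN94} and \cite{ABC08}. Groups act on the right, all actions are definable, and \emph{simple} means infinite and simple.

\subsection{Background and preliminary results}

Throughout this subsection, $G$ is a group of finite Morley rank without involutions, and $E$ is a finite elementary abelian $2$-group acting on $G$, not necessarily faithfully. We compute in $G\rtimes E$.

\begin{fact}[see \cite{BN94}]\label{fact.roots}
Each $g\in G$ has a unique square root $\sqrt g$ in $G$, and $\sqrt g$ lies in every definable subgroup containing $g$.
\end{fact}

We use the following standard consequences freely. For an involution $t\in E$, let $I(t)=I_G(t)$ be the set of elements of $G$ inverted by $t$. The involutions in the coset $tG$ are the elements $tv=t^{\sqrt v}$ with $v\in I(t)$, so they form the single class $t^G$. It follows that each element of $G$ is uniquely a product $cv$ with $c\in C_G(t)$ and $v\in I(t)$, and that $I(t)$ generates the normal subgroup $[G,t]$. If $G$ is connected, then $C_G(t)$ and $I(t)$ have Morley degree $1$. If $N$ is a definable normal $t$-invariant subgroup, then $G/N$ has no involutions and $C_{G/N}(t)$ is the image of $C_G(t)$. In particular, $t$ centralizes $G/N$ exactly when $I(t)\subseteq N$.

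For a character $\chi\colon E\to\{\pm1\}$, set
\[
G_\chi=\{g\in G : g^e=g^{\chi(e)}\text{ for all }e\in E\},
\]
and call $\chi$ a \emph{weight} if $G_\chi\ne1$. When $G$ is connected, $G_\chi$ has degree $1$, so it has positive rank whenever $\chi$ is a weight.

The first lemma is an abstract form of Mostow's decomposition \cite{Mos55}; see \cite{Poi21} for the geometry of square roots in our setting. Its second part refines the generation theorem \cite[Proposition~9.1]{BBC07}.

\begin{lemma}\label{lem.split}
Let $\psi$ be a character of a subgroup $D\le E$, and let $v\in G_\psi$.
\begin{enumerate}
\item For each involution $s\in E$ there is a unique $b\in G$ with $v^s=bvb$. It lies in $G_\psi\cap I(s)$ and in every definable subgroup containing $v$ and $v^s$.
\item The element $v$ is a product of elements of the sets $G_\chi$, where $\chi$ runs over the extensions of $\psi$ to $E$.
\end{enumerate}
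\end{lemma}
\begin{proof}
The equation $v^s=bvb$ is equivalent to $vv^s=(vb)^2$, so its only solution is $b=v^{-1}\sqrt{vv^s}$. Applying $s$ to the equation shows that $(b^s)^{-1}$ is also a solution. Applying $e\in D$ shows that $(b^e)^{\psi(e)}$ is one too. This proves (1).

Now put $a=\sqrt b$ and $u=ava$. Then $u^s=a^{-1}bvba^{-1}=u$. So $v=a^{-1}ua^{-1}$ with $a\in G_\psi\cap I(s)$ and $u\in G_\psi\cap C_G(s)$, and (2) follows by induction on $|E:D|$.
\end{proof}

\begin{lemma}\label{lem.commute}
If $s,t\in E$ are involutions with $I(s)\cap I(t)=1$, then $[G,s]$ and $[G,t]$ commute.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem.split}(1), $s$ centralizes $I(t)$, and hence the normal subgroup $[G,t]$. So $[G,s]$ centralizes this subgroup as well.
\end{proof}

The next construction is the classical dihedral argument, used in this setting in \cite[Section~9]{BBC07}.

\begin{lemma}\label{lem.circ}
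Let $s,t\in E$ be distinct involutions, $a\in s^G$, and $b\in t^G$. Exactly one element $a\circ b$ of $(st)^G$ commutes with both $a$ and $b$. It lies in every definable subgroup of $G\rtimes E$ containing $a$ and $b$.
\end{lemma}
\begin{proof}
Let $w$ be the square root in $G$ of $(ab)^2\in G$. Both $a$ and $b$ invert $w$, so $abw^{-1}$ is an involution of $stG$ commuting with $a$ and $b$. If $c$ is any such involution, then $abc\in G$ has square $(ab)^2$, so $abc=w$. The last assertion follows from Fact~\ref{fact.roots}.
\end{proof}

This yields an analogue of the Brauer--Wielandt formula \cite{Wie60}.

\begin{lemma}\label{lem.rank}
We have $\rk G=\sum_\chi\rk G_\chi$. More generally, if $\psi$ is a character of $D\le E$, then $\rk G_\psi$ is the sum of $\rk G_\chi$ over the extensions $\chi$ of $\psi$.
\end{lemma}
\begin{proof}
The first formula is clear if $|E|\le2$. Otherwise take a four-subgroup $V=\{1,s,t,u\}$. The definable map $b\mapsto s\circ b$ sends $t^G$ to $u^{C_G(s)}$ and is $C_G(s)$-equivariant. Its fiber over $u$ consists of the elements of $t^G$ that commute with $u$, so this fiber is $t^{C_G(u)}$. Comparing ranks gives
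\[
\rk G=\rk C_G(s)+\rk C_G(t)+\rk C_G(u)-2\rk C_G(V).
\]
A proper quotient of $E$ acts on each group on the right, and the first formula follows by induction. For the second, apply the first to $C_G(D)$ and, if $\psi$ is nontrivial, subtract the result from the formula for $C_G(\ker\psi)$.
\end{proof}

The remaining results of this subsection are needed only for part (2) of the Theorem. Suppose that $|E|\ge 8$. An \emph{$E$-signalizer functor} on $G\rtimes E$ assigns to each involution $s\in E$ a definable normal subgroup $\theta(s)$ of $C_{G\rtimes E}(s)$, without involutions, so that $C_{\theta(s)}(t)\le\theta(t)$ for all involutions $s,t\in E$.

\begin{fact}[{\cite{Bur04}, \cite[Theorem~B.30]{BN94}; see also \cite{Bur09}}]\label{fact.signalizer}
If there is a nontrivial $E$-signalizer functor with connected solvable values, then there is a nontrivial one with connected nilpotent values. The values of the latter generate a nilpotent group.
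\end{fact}

The case $|E|=8$ of the next lemma is due to Burdges and is quoted without proof in \cite{AW24}.

\begin{lemma}\label{lem.burdges}
If $G$ is connected and nonsolvable, then $C_G(D)$ is nonsolvable for some subgroup $D\le E$ of index at most $4$.
\end{lemma}
\begin{proof}
By induction, it suffices to show that if $|E|\ge8$, then $C_G(s)$ is nonsolvable for some involution $s\in E$. We may assume that the solvable radical of $G$ is trivial. If every $C_G(s)$ is solvable, then $s\mapsto C_G(s)$ is a signalizer functor with connected solvable values. It is nontrivial because $G$ is nonabelian.

Let $\theta$ be the nilpotent functor given by Fact~\ref{fact.signalizer}, and let $\Theta\le G$ be generated by its values. For any four-subgroup $V\le E$, Lemma~\ref{lem.split}(2) shows that $\Theta=\langle\theta(v):1\ne v\in V\rangle$, so $C_G(V)$ normalizes $\Theta$. By the same lemma, the groups $C_G(V)$ generate $G$. Thus $\Theta$ is a nontrivial nilpotent normal subgroup, a contradiction.
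\end{proof}

\begin{fact}[{\cite{CDW23}; see also \cite{AW24}}]\label{fact.CDW}
Let $n\ge7$, and let $V$ be a connected $2$-divisible abelian group of finite Morley rank on which $\Alt(n)$ acts faithfully. Then $\rk V\ge n-2$, and equality forces $V$ to be an elementary abelian $p$-group for a prime $p$ dividing $n$.
\end{fact}

\subsection{A normalizer condition}

Let $H$ be a group of finite Morley rank without involutions, acted on by an elementary abelian group $E=\langle t_1,t_2,t_3\rangle$ of order $8$. We write $H_i$, $H_{ij}$, and $H_{123}$ for the sets of elements inverted by the listed generators and centralized by the others.

\begin{proposition}\label{prop.normalizer}
Let $L$ be a definable $E$-invariant subgroup of $H$ that contains $H_{12}$, $H_{13}$, $H_{23}$, and $H_{123}$, but not $H_1\cup H_2\cup H_3$. Then for some $i\ne j$, there is an element of $H_i\setminus L$ that normalizes the set $L\cap I(t_j)$.
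\end{proposition}

It may help to picture the space $X$ below as a piece of projective $3$-space, with the $t_i$ acting as coordinate reflections. The argument is modeled on Nakayama's lemma.

\begin{proof}
Throughout, $\{i,j,l\}=\{1,2,3\}$. Put $t_0=t_1t_2t_3$ and $u_i=t_jt_l$. By Lemma~\ref{lem.split}(2), $L$ contains each set $I(t_i)\cap I(t_j)$. So does the definable $E$-invariant subgroup $\Lambda=\bigcap_{h\in C_H(E)}L^h$. Let $M=C_H(E)\Lambda$. By the same lemma, $C_H(t_0)\le M$. Since $E$ centralizes $M/\Lambda$, we also have $M\cap I(t_i)\subseteq L$.

Let $X$ be the set of right cosets of $ME$ in $HE$, with base point $o$. Write $p\sim_ip'$ if some element of $u_i^H$ fixes both $p$ and $p'$. This relation is definable, symmetric, and $H$-invariant.

\begin{claim}\label{claim.fix}
For each involution $e\in E$, the fixed set of $e$ is $oC_H(e)$. In particular, each element of $t_0^H$ fixes exactly one point. If $c\in u_i^H$ commutes with $a\in t_j^H$, then $a$ fixes every point fixed by $c$.
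\end{claim}
\begin{proofclaim}
If $e$ fixes $oh$ with $h\in H$, then $e^{h^{-1}}$ is an involution in $eM$, so it equals $e^g$ for some $g\in M$. Thus $oh=ogh$ with $gh\in C_H(e)$.

For the last assertion, we may conjugate by $H$ to assume that the point is $o$, and then by $M$ to assume that $c=u_i$. Now $a=t_jv$, where $v\in I(t_j)$ commutes with $t_jt_l$. So $v\in I(t_j)\cap I(t_l)\subseteq M$.
\end{proofclaim}

\begin{claim}\label{claim.anti}
If $p\sim_ip'$ and $p\sim_jp'$, then $p=p'$.
\end{claim}
\begin{proofclaim}
Some $c\in u_i^H$ and some conjugate $u_j^h$ each fix both points. By Claim~\ref{claim.fix}, $t_i^h$ fixes them too. Hence so does $t_i^h\circ c$, which lies in $t_0^H$.
\end{proofclaim}

\begin{claim}\label{claim.trans}
If $p\sim_ip'\sim_jp''$ and $t_j$ fixes $p$ and $p''$, then $p\sim_ip''$.
\end{claim}
\begin{proofclaim}
We first show that if $o\sim_ip$, then $p$ is fixed by an element of $u_i^H$ that commutes with $t_0$. There is $g\in M$ such that $u_i$ fixes $pg$, so $pg\in oC_H(u_i)$. Decompose $C_H(u_i)$ with respect to $t_i$. Since $C_H(u_i,t_i)\le C_H(t_0)\le M$, we get $pg=ov=o(t_iv)$ for some $v\in I(t_i)$. Therefore $p=or$ for some $r\in t_i^H$. The element $t_0\circ r\in u_i^H$ commutes with $t_0$, so it fixes $o$. It also commutes with $r$, so it fixes $p$.

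Next we show that whenever $p\sim_ip'\sim_jp''$, some $a\in t_l^H$ fixes $p$ and $p''$. For this we may translate by $H$ and assume that $p'=o$. Choose $c\in u_i^H$ fixing $p$ and $c'\in u_j^H$ fixing $p''$, both commuting with $t_0$. Then $c\circ c'\in u_l^H$ commutes with $t_0$. So $a=t_0(c\circ c')$ lies in $t_l^H$ and commutes with $c$ and $c'$. By Claim~\ref{claim.fix}, it fixes $p$ and $p''$.

Finally, if $t_j$ also fixes $p$ and $p''$, then so does $t_j\circ a\in u_i^H$.
\end{proofclaim}

\begin{claim}\label{claim.successor}
If $y\in H_i$ does not normalize $L\cap I(t_j)$, then $oy\sim_ioy'$ for some $y'\in H_j\setminus L$.
\end{claim}
\begin{proofclaim}
Suppose first that $H_{ij}^y\subseteq L$. As $y$ commutes with $t_j$ and $t_l$, we also have $H_{123}^y\subseteq I(t_j)\cap I(t_l)\subseteq L$. Hence
\[
I(t_i^y)\cap I(t_j)=\bigl(I(t_i)\cap I(t_j)\bigr)^y\subseteq L.
\]
Lemma~\ref{lem.split}(1), applied to $\langle t_i^y,t_j\rangle$, now shows that $t_i^y$ normalizes $L\cap I(t_j)$. So does $y^2=t_it_i^y$, and therefore so does $y$, contrary to hypothesis.

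So there is $w\in H_{ij}$ with $w^y\notin L$. Let $a=(t_jw)^y=t_jw^y$. This element of $t_j^H$ fixes $oy$ and commutes with $t_l$. Then $c=a\circ t_i$ commutes with $t_i$ and $t_l$. Thus $ct_i$ is an involution in $t_jC_H(t_i,t_l)$, and $c=(t_it_j)^{y'}$ for some $y'\in H_j$. Since $a$ commutes with $c$, we have $a=(t_jw')^{y'}$ for some $w'\in I(t_i)\cap I(t_j)$. It follows that $a$ fixes $oy'$. It also follows that $y'\notin L$, because $w'\in L$ and $(w')^{y'}=w^y\notin L$. Now $at_l\in u_i^H$ fixes both $oy$ and $oy'$.
\end{proofclaim}

Assume that the proposition fails. We may suppose that $H_1\not\subseteq L$. Read the subscripts of $H_\nu$ and $\sim_\nu$ modulo $3$. Claim~\ref{claim.successor} gives points $p_\nu=oy_\nu$ for $\nu\ge1$, with $y_\nu\in H_\nu\setminus L$ and $p_\nu\sim_\nu p_{\nu+1}$. Each $p_\nu$ is fixed by the two $t_i$ with $i\not\equiv\nu$, and $p_\nu\neq o$ since $y_\nu\notin M$. If $\mu\not\equiv\nu$, then $p_\mu\ne p_\nu$, as otherwise $t_0$ would fix this point.

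We claim that $p_\mu\sim_\mu p_\nu$ whenever $\mu<\nu$ and $\mu\not\equiv\nu$. If $\nu>\mu+1$, some $\lambda$ between $\mu$ and $\nu$ lies in the third residue class, so this follows from Claim~\ref{claim.trans} by induction on $\nu-\mu$. Together with Claim~\ref{claim.anti}, it gives
\[
p_{3\mu+1}\sim_1p_{3\nu+2}\iff \mu\le\nu\qquad(\mu,\nu\ge0).
\]
Thus $\sim_1$ has the order property, which contradicts stability.
\end{proof}\setcounter{claim}{0}

\begin{corollary}\label{cor.eight}
If an elementary abelian group $E$ of order $8$ acts faithfully on a simple group $H$ of finite Morley rank without involutions, then every nontrivial character of $E$ is a weight.
\end{corollary}
\begin{proof}
Otherwise we can choose the generators so that $H_{123}=1$. The group $C_H(t_1t_2t_3)$ is connected, proper, and nontrivial. Let $L_0$ have maximal rank among the proper definable connected $E$-invariant subgroups containing it. Then $L=N_H(L_0)$ is maximal among the proper definable $E$-invariant subgroups, and it satisfies the hypotheses of Proposition~\ref{prop.normalizer}. So some $y\notin L$ normalizes $L\cap I(t_j)$ for some $j$.

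The definable hull of $[L,t_j]$ is therefore $E$-invariant and normalized by $L$ and $y$. By maximality it is normal in $H$, hence trivial. But for $i\ne j$ it contains $I(t_i)\cap I(t_j)$, which is nontrivial by Lemma~\ref{lem.commute} and simplicity.
\end{proof}

The same statement for groups $E$ of order $4$ follows directly from Lemma~\ref{lem.commute}.

\subsection{The proof}

Let $A=\Alt(n)$, with $n\ge8$, act faithfully on a connected group $G$ of finite Morley rank without involutions.

A \emph{matching} is a set of transpositions with pairwise disjoint supports. We write $P\sqcup Q$ only when $P$ and $Q$ are disjoint and their union is a matching. For a matching $F$, let $E_F\le A$ consist of the products of an even number of its members. The characters of $E_F$ correspond to the unordered partitions $F=P\sqcup Q$, where a part may be empty. The corresponding subset of $G$ is
\[
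G(P,Q)=\{g\in C_G(E_P,E_Q) : g^{\tau\tau'}=g^{-1}\text{ for all }\tau\in P,\ \tau'\in Q\}.
\]
This set shrinks as $P$ and $Q$ grow. Lemma~\ref{lem.split}(2) gives the following.
\begin{itemize}
\item[$(*)$] If a matching $F$ contains $P\sqcup Q$, then $G(P,Q)$ lies in the group generated by the sets $G(P',Q')$ with $F=P'\sqcup Q'$, $P\subseteq P'$, and $Q\subseteq Q'$.
\end{itemize}

For a matching $S$, let $A_{S^\perp}$ be the alternating group on the points outside the support of $S$. It is transitive on the ordered matchings of any given size on these points.

Let $d$ be the largest integer such that $G(P,Q)\ne1$ for some $P,Q$ with $|P|=|Q|=d$. Then $d\ge1$, and $G(P,Q)=1$ whenever $|P|,|Q|>d$. The next proposition is the heart of the proof. Its first claim is a nonabelian instance of a principle familiar from representation stability \cite{CEF15}: bounded degree yields elements of bounded support.

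\begin{proposition}\label{prop.degree}
If $G$ is simple, then $d\ge\lfloor n/6\rfloor$.
\end{proposition}
\begin{proof}
Suppose not. Then $m:=\lfloor n/2\rfloor\ge3d+2$. Below, $k$ denotes an integer with $0\le k\le d/2$.

Given a matching $C\sqcup F$ with $F\neq\emptyset$, a \emph{$k$-test set} for $(C,F)$ is a set $G(P,Q)$ with
\[
P\subseteq C\cup F,\qquad Q\subseteq F,\qquad |P|=|Q|=k+1,\qquad |P\cap C|\le1.
\]
Let $Z_k(C,F)$ be the set of elements of $G(C,F)$ that commute with all of these test sets.

\begin{definition*}
A \emph{$k$-configuration} is a triple $(x,S,C)$, where $S$ is a matching with $|S|\le d$, $C\subseteq S$, and $x$ is a nontrivial element of $C_G(A_{S^\perp})$ that lies in $Z_k(C,F)$ for every nonempty matching $F$ with support disjoint from that of $S$.
\end{definition*}

By the transitivity of $A_{S^\perp}$, it is enough to check the last condition for a single $F$ with $|F|\ge2k+2$.

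\begin{claim}\label{claim.support}
Suppose that $|F|>d$, that $|C|+|F|\ge2d+2$, and that $Z_k(C,F)$ has a nontrivial element. Then there is a $k$-configuration of the form $(x,S,C)$.
\end{claim}
\begin{proofclaim}
As $G(C,F)\ne1$, we have $|C|\le d$. Consider the triples $(x,S,F')$ such that $C\subseteq S$, $F'\subseteq F$, $|S|\le d$, $|S\sqcup F'|=2d+2$, and
\[
1\ne x\in G(S,F')\cap Z_k(C,F').
\]
There is one with $S=C$. Choose one with $|S|$ maximal. The set $U$ of points outside the support of $S\sqcup F'$ has at least two elements.

Fix $\phi\in F'$, put $F''=F'\setminus\{\phi\}$, and choose $\phi'\in F''$. Let $\tau$ be any transposition of $U\cup\supp\phi$. The involution $\tau\phi'\in A$ commutes with every member of $S\sqcup F''$. Write $x^{\tau\phi'}=bxb$ as in Lemma~\ref{lem.split}(1). Then $b\in G(S\cup\{\tau\},F'')$. The $k$-test sets for $(C,F'')$ are $\tau\phi'$-invariant, so they commute with $x$ and $x^{\tau\phi'}$, and hence with $b$. Suppose that $b\ne1$. Since $|F''|>d$, we get $|S|+1\le d$, and then $(b,S\cup\{\tau\},F'')$ contradicts the maximality of $|S|$.

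So $\tau\phi'$ centralizes $x$ for every such $\tau$. Hence $\Alt(U\cup\supp\phi)$ centralizes $x$. As $\phi$ varies, these groups generate $A_{S^\perp}$. Finally, $|F'|\ge d+2\ge2k+2$.
\end{proofclaim}

\begin{claim}\label{claim.start}
There is a $k$-configuration with $k=\lfloor d/2\rfloor$.
\end{claim}
\begin{proofclaim}
By $(*)$ and the definition of $d$, there is a matching $S\sqcup F$ of size $m$ with $|S|=d$ and $G(S,F)\ne1$. Here $|F|\ge2d+2$, so by Claim~\ref{claim.support} it suffices to show that $G(S,F)\subseteq Z_k(\emptyset,F)$. By $(*)$, we need only show that $G(S,F)$ commutes with each nontrivial $G(P,Q)$ for which $P\sqcup Q=S\sqcup F$ and both $P$ and $Q$ contain more than $k$ members of $F$.

We may assume that $|P|\le d$. Then $|P\cap S|\le d-k-1$, so the symmetric difference of $S$ and $P$ satisfies
\[
d<2k+2\le|S\mathbin\triangle P|\le2d<m-d.
\]
Let $\alpha$ and $\beta$ be the characters of $E_{S\sqcup F}$ given by $S$ and $P$. They are distinct and nontrivial, and the displayed inequalities show that $G_{\alpha\beta}=1$. Choose $s,t\in E_{S\sqcup F}$ with $\alpha(s)=\beta(t)=-1$ and $\alpha(t)=\beta(s)=1$. Lemma~\ref{lem.commute}, applied to $C_G(\ker\alpha\cap\ker\beta)$, shows that $G_\alpha$ and $G_\beta$ commute.
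\end{proofclaim}

Now fix a $k$-configuration $(x,S,C)$ with $k$ minimal and, subject to this, with $|C|$ maximal. If $k=0$, then $x$ commutes with $I(s)$ for some bitransposition $s$, and so with $[G,s]=G$. Hence $k\ge1$.

Choose a matching $F$ of size $2d+2\ge4k+2$ whose support is disjoint from that of $S$. For $P\subseteq C\cup F$, abbreviate $G(P,(C\cup F)\setminus P)$ to $G_P$. Thus $x\in G_C$. The subgroup $L=C_G(x)$ is normalized by $E_{C\cup F}$ and by $A_{S^\perp}$. As $x\in Z_k(C,F)$, we have
\begin{equation}\tag{$\dagger$}
G_P\subseteq L\quad\text{whenever}\quad |P\cap F|\ge k,\quad |P|>k,\quad\text{and}\quad|F\setminus P|>k.
\end{equation}

For a $k$-subset $B\subseteq F$, let $D_B=E_BE_{(C\cup F)\setminus B}$. This group has index $2$ in $E_{C\cup F}$ and centralizes $G_B$. For $P\subseteq C\cup F$, let $J^B_P$ be the set $G_\psi$, where $\psi$ is the restriction to $D_B$ of the character given by $P$. This set is normalized by $C_G(D_B)$. It contains $G_P$, and it lies in the group generated by $G_P$ and $G_{P\triangle B}$.

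\begin{claim}\label{claim.one}
There are disjoint $k$-subsets $B,B_2\subseteq F$ and an element $y\in G_B\setminus L$ that normalizes $L\cap J^B_{B_2}$.
\end{claim}
\begin{proofclaim}
By minimality of $k$, the triple $(x,S,\emptyset)$ is not a $(k-1)$-configuration. So $x$ fails to commute with some $(k-1)$-test set for $(\emptyset,F)$. By $(*)$, there is $B_1\subseteq C\cup F$ with $G_{B_1}\not\subseteq L$, $|B_1\cap F|\ge k$, and $|F\setminus B_1|\ge k$. Passing to the complement if necessary, we may assume that $|F\setminus B_1|>k$. Then $(\dagger)$ forces $B_1$ to be a $k$-subset of $F$.

Write $F=B_0\sqcup B_1\sqcup B_2\sqcup B_3$ with $|B_2|=|B_3|=k$, so that $|B_0|>k$. Choose $\tau_i\in B_i$, and put
\[
t_i=\tau_i\tau_0\quad(i=1,2,3),\qquad H=C_G(E_{C\cup B_0},E_{B_1},E_{B_2},E_{B_3}).
\]
In the notation of Proposition~\ref{prop.normalizer}, we have $H_i=G_{B_i}$, $H_{ij}=G_{B_i\cup B_j}$, and $H_{123}=G_{B_1\cup B_2\cup B_3}$. By $(\dagger)$, that proposition applies to $L\cap H$. After renumbering, we obtain $y\in G_{B_1}\setminus L$ normalizing $L\cap I_H(t_2)$. Put $B=B_1$. As $y$ commutes with $t_3$ and $J^B_{B_2}=I_H(t_2)\cap C_G(t_3)$, the claim follows.
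\end{proofclaim}

Fix $B$, $B_2$, and $y$ as in the claim. Write $F'=F\setminus B$, $D=D_B$, and $J_P=J^B_P$.

\begin{claim}\label{claim.all}
The element $y$ normalizes $L\cap J_{B'}$ for every $k$-subset $B'\subseteq F'$.
\end{claim}
\begin{proofclaim}
Let $Y$ be the set of elements of $G_B$ that normalize $L\cap J_{B_2}$. Take distinct members $(i\ i')$ and $(j\ j')$ of $F'$, and let $Q$ consist of the other members of $F'$, so that $|Q|\ge k$. Put $\tau=(i\ j)$, $\tau'=(i'\ j')$, and $\sigma=\tau\tau'$. Then $\sigma$ interchanges the two chosen members and normalizes $L$, $D$, and $G_B$. We show that $Y^\sigma=Y$.

Let $v\in Y$, and write $v^\sigma=bvb$. Since $v$ and $v^\sigma$ lie in $C_G(D)$, so does $b$. Now apply Lemma~\ref{lem.split} to the group $E_{B\cup Q\cup\{\tau,\tau'\}}$. As $v\in G(B,Q)$, we have $b\in G(B,Q)\cap I(\sigma)$. So $b$ is a product of elements of
\[
G(B\cup\{\tau\},Q\cup\{\tau'\})\quad\text{and}\quad G(B\cup\{\tau'\},Q\cup\{\tau\}).
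\]
Both sets commute with $x$, because $x\in Z_k(C,B\cup Q\cup\{\tau,\tau'\})$. Thus $b$ lies in $L\cap C_G(D)$ and normalizes $L\cap J_{B_2}$. Hence $v^\sigma\in Y$.

Some product $\pi$ of such elements $\sigma$ carries $B'$ to $B_2$. Then $y^\pi\in Y$ normalizes $L\cap J_{B_2}=(L\cap J_{B'})^\pi$, as required.
\end{proofclaim}

\begin{claim}\label{claim.final}
The set $Z_k(C\cup B,F')$ has a nontrivial element.
\end{claim}
\begin{proofclaim}
Let $t$ be the product of a member of $B$ and a member of $F'$. Then $t$ centralizes $x$ and inverts $y$, so $(x^y)^t=x^{y^{-1}}$. Write $x^{y^{-1}}=zx^yz$ as in Lemma~\ref{lem.split}(1). Since $y\notin L$, also $y^2\notin L$, and therefore $z\ne1$. As $x^y\in J_C$, we have
\[
z\in J_C\cap I(t)=G_{C\cup B}=G(C\cup B,F').
\]

By $(*)$, it remains to show that $z$ commutes with $G_P$ whenever $|P\cap F'|\ge k$, $|P|>k$, and $|F'\setminus P|>k$. For such $P$ we have $G_P\subseteq L$ by $(\dagger)$. The set $P\mathbin\triangle B$ has the same intersection with $F'$ as $P$ does. So $(\dagger)$ applies to it as well, unless it is a $k$-subset of $F'$.

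If $(\dagger)$ applies, then $J_P\subseteq L$, and $y$ normalizes $L\cap J_P=J_P$. If not, then $y$ normalizes $L\cap J_P=L\cap J_{P\triangle B}$ by Claim~\ref{claim.all}. In both cases $G_P^{y}$ and $G_P^{y^{-1}}$ lie in $L$. Hence $G_P$ commutes with $x^y$ and $x^{y^{-1}}$, and so with $z$.
\end{proofclaim}

We have $|F'|=2d+2-k>d$ and $|C\cup B|+|F'|\ge2d+2$. Claims~\ref{claim.final} and~\ref{claim.support} therefore give a $k$-configuration whose last entry is $C\cup B$. This contradicts the maximality of $|C|$.
\end{proof}\setcounter{claim}{0}

We now count weights. Let $q=\lfloor n/4\rfloor$. Choose Klein groups $V_1,\dots,V_q\le A$ supported on disjoint sets of four points, and let $E$ be their product. The \emph{degree} of a character of $E$ is the number of factors $V_i$ on which it is nontrivial. There are
\[
N_j=3^j\binom qj
\]
characters of degree $j$, and they are conjugate under $N_A(E)$. Let $a_j$ be the common rank of the corresponding sets $G_\chi$.

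\begin{lemma}\label{lem.count}
Let $i\ge1$. If $E$ has a weight of degree at least $i$, then it has at least $N_i$ weights with degrees in $\{i-1,i,i+1\}$.
\end{lemma}
\begin{proof}
We first show that $a_{j+2}\le a_j+2a_{j+1}$ for $0\le j\le q-2$. Let $\psi$ be a character of $V_3\times\dots\times V_q$ of degree $j$. Choose disjoint transpositions $\tau_1,\dots,\tau_4$ with $s=\tau_1\tau_2\in V_1$ and $s'=\tau_3\tau_4\in V_2$. By Lemma~\ref{lem.rank},
\begin{align*}
\rk\bigl(G_\psi\cap C_G(s,s')\bigr)&=a_j+2a_{j+1}+a_{j+2},\\
\rk\bigl(G_\psi\cap I(s)\cap I(s')\bigr)&=4a_{j+2}.
\end{align*}
The three partitions of $\{\tau_1,\dots,\tau_4\}$ into pairs $P,Q$ give conjugate sets $G_\psi\cap G(P,Q)$. Two of these partitions give the characters of $E_{\{\tau_1,\dots,\tau_4\}}$ that are negative on both $s$ and $s'$. So by Lemma~\ref{lem.rank}, each of the three sets has rank $2a_{j+2}$. The set given by the remaining partition lies in $G_\psi\cap C_G(s,s')$, and the inequality follows.

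Consequently, once two consecutive terms $a_j$ vanish, so do all later ones. If $a_i\ne0$, we are done. Otherwise $i<q$, and both $a_{i-1}$ and $a_{i+1}$ are nonzero. Since
\[
\frac{N_{i-1}N_{i+1}}{N_i^2}=\frac{i}{i+1}\cdot\frac{q-i}{q-i+1}\ge\frac14,
\]
we get $N_{i-1}+N_{i+1}\ge2\sqrt{N_{i-1}N_{i+1}}\ge N_i$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Suppose first that $G$ is simple. By Proposition~\ref{prop.degree}, some nontrivial element is inverted by $\lfloor n/6\rfloor$ bitranspositions with disjoint supports. After conjugation these lie in distinct factors $V_i$. By Lemma~\ref{lem.split}(2), $E$ has a weight of degree at least $\lfloor n/6\rfloor$. Lemmas~\ref{lem.count} and~\ref{lem.rank} now give $\rk G\ge N_{\lfloor n/6\rfloor}=f(n)$. This proves (1).

\begin{claim}\label{claim.simple}
If $G$ is simple, then $\rk G\ge\rho+n-1$.
\end{claim}
\begin{proofclaim}
We check that $E$ has at least $4q+5$ nontrivial weights. If $q\ge3$, there is a weight of degree at least $2$, so Lemma~\ref{lem.count} gives at least $N_2=9\binom q2\ge4q+5$ of them. If $q=2$, apply Corollary~\ref{cor.eight} to $V_1\times\langle s\rangle$, where $s\in V_2$ is an involution. With Lemma~\ref{lem.split}(2), this gives weights of degrees $1$ and $2$, so all $15$ nontrivial characters are weights.

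By Lemma~\ref{lem.burdges}, some $D\le E$ of index at most $4$ has a nonsolvable centralizer. This centralizer is connected, so it has rank at least $\rho$. At most three nontrivial characters are trivial on $D$. Hence Lemma~\ref{lem.rank} gives $\rk G-\rk C_G(D)\ge4q+2\ge n-1$.
\end{proofclaim}

Now let $G$ be any group as in the Theorem, with solvable radical $R$. The socle of $G/R$ is a direct product of finitely many definable simple groups, and its centralizer is trivial \cite[Chapter~7]{BN94}. Each factor has rank at least $\rho$. If $A$ moves a factor, then there are at least $n$ factors, and $\rk G\ge n\rho\ge\rho+n-1$. If $A$ normalizes a factor and acts nontrivially on it, then this action is faithful, and Claim~\ref{claim.simple} gives $\rk G\ge\rho+n-1$.

So we may assume that $A$ centralizes the socle, and hence $G/R$. Let $s$ be a bitransposition. The elements of $G/R^\circ$ inverted by $s$ form a finite set of degree $1$, so $s$ centralizes $G/R^\circ$. As $I(s)\ne1$, it follows that $s$ acts nontrivially on some factor $V$ of the derived series of $R^\circ$. Thus $A$ acts faithfully on $V$, which is connected and has no involutions. By Fact~\ref{fact.CDW}, $\rk V\ge n-2$, and equality requires an odd prime divisor of $n$. Since $\rk G\ge\rho+\rk V$, the bounds in (2) follow.

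It remains to see that they are attained. Let $G_0$ be a connected nonsolvable group of rank $\rho$ without involutions. Let $K$ be an algebraically closed field, of characteristic $0$ if $n$ is a power of $2$, and otherwise of odd characteristic dividing $n$. The nontrivial composition factor $V$ of the permutation module $K^n$ has dimension $n-1$ or $n-2$, respectively. Work in the disjoint union of the structures $G_0$ and $K$, and let $A$ act trivially on $G_0$. Then $G_0\times V$ satisfies the hypotheses of the Theorem and has the required rank.
\end{proof}\setcounter{claim}{0}

\section{A connection to permutation groups}\label{S.perm}

Let $(G,X)$ be a permutation group of finite Morley rank with $\rk X=r>0$. It is \emph{generically $t$-transitive} if some orbit on $X^t$ has a complement of rank less than $\rk X^t$. It is \emph{generically sharply $t$-transitive} if, in addition, $G$ acts regularly on that orbit. Borovik and Cherlin \cite[Problem~9]{BC08} asked for a proof that the natural action of $\operatorname{PGL}_{r+1}$ on projective $r$-space is the only transitive action with $t=r+2$.

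In the generically sharp case, consider the pointwise stabilizer $H$ of a generic $(t-1)$-tuple. In the projective example, $H$ is a maximal torus, so one would like to rule out nonsolvable $H$ when $t$ is large. It is shown in \cite{AW24} that $t\le r+1$ if $H$ is nonsolvable and has no involutions. The Theorem lowers this bound, and makes it logarithmic when $H$ is simple.

\begin{maincorollary}
Let $(G,X)$ be a generically sharply $t$-transitive permutation group of finite Morley rank, with $t\ge9$ and $\rk X=r>0$. Suppose that the pointwise stabilizer $H$ of a generic $(t-1)$-tuple is nonsolvable and has no involutions. Then $t\le r-1$. If $H$ is simple, then $f(t-1)\le r$, so that $t=O(\log r)$.
\end{maincorollary}
\begin{proof}
As shown in \cite[Section~3]{AW24}, $H$ is connected of rank $r$, and $\Sym(t-1)$ acts on it definably and faithfully. Apply the Theorem with $n=t-1$.
\end{proof}

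\end{document}
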